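\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lmm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Q}[Th]{Question}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cR}{\mathcal R}
\newcommand{\ab}{\operatorname{ab}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\jb}[1]{\langle #1\rangle}

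\title{\textsc{Recovering the Malcev completion from an\\ $L^p$ orbit equivalence}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nilpotent groups with the same Carnot algebra are $L^q$ orbit equivalent for some $q>1$. This is a theorem of Delabie, Llosa Isenrich and Tessera, who ask whether a large enough exponent always separates groups with different real Malcev completions.

We prove that it does, for orbit equivalence and for cobounded measure equivalence, under an algebraic hypothesis on the Carnot algebra. The hypothesis holds for the free product $\bZ^2*\bZ^2*A$ truncated at any class $s\geq 3$, where $A$ is an arbitrary finitely generated group. The exponent depends only on the class and on the degree of growth. In particular, a single $L^1$ orbit equivalence class of nilpotent groups can split into infinitely many $L^p$ classes for one finite $p$.
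\end{abstract}

\noindent\textbf{Classification} 37A20, 20F65, 20F18

\section{Introduction}

Infinite amenable groups form a single orbit equivalence class \cite{OW80}. Integrability conditions on the cocycles divide this class, and the aim of quantitative orbit equivalence \cite{DKLMT} is to find out what each condition remembers. Weak conditions leave much room. For instance, Escalier \cite{Esc} builds groups with prescribed isoperimetric profile and couples them to $\bZ$ almost as well as this profile allows. For strong conditions one may hope to recover the group itself, up to the ambiguity between lattices in a common Lie group.

Nilpotent groups are the first test of this hope. We show that it is fulfilled for a family of nilpotent groups of arbitrary class, which has each torsion-free finitely generated nilpotent group as a retract of one of its members.

\subsection{Quantitative orbit equivalence}

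We follow the terminology of \cite{DKLMT}.

\begin{Def}
A \emph{measure equivalence coupling} of two finitely generated groups $\Gamma$ and $\Lambda$ is a measure space with commuting, free, measure-preserving actions of both groups, together with fundamental domains $X_\Gamma$ and $X_\Lambda$ of finite positive measure. For $\gamma\in\Gamma$ and $x\in X_\Lambda$, let $\alpha(\gamma,x)$ be the element of $\Lambda$ which sends $\gamma x$ into $X_\Lambda$. A second cocycle is defined by exchanging the groups.

The coupling is $L^p$ if, for both cocycles and each group element, the word length of the cocycle is in $L^p$. It is \emph{cobounded} if one of the two domains is covered by finitely many translates of the other. The groups are \emph{$L^p$ orbit equivalent} if they have an $L^p$ coupling with $X_\Gamma=X_\Lambda$.
\end{Def}

\subsection{Nilpotent groups}

A torsion-free finitely generated nilpotent group is a lattice in a unique simply connected nilpotent Lie group $G$, its real \emph{Malcev completion}. The lower central series $(\fg^j)_j$ of the Lie algebra defines the \emph{Carnot algebra} $\gr\fg=\bigoplus_j\fg^j/\fg^{j+1}$. It is a quasi-isometry invariant by Pansu \cite{Pan}, and it is exactly what small exponents detect.

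\begin{Th}[{\cite{Aus,Can,DLT}}]\label{Th:Known}
Two finitely generated nilpotent groups with an $L^1$ coupling have isomorphic Carnot algebras. Conversely, two such groups with isomorphic Carnot algebras are $L^q$ orbit equivalent for some $q>1$.
\end{Th}

A Carnot algebra may be shared by a continuum of Lie groups, which leads to the following problem.

\begin{Q}[{\cite{DLT}}]\label{Q:DLT}
If the Malcev completions of $\Gamma$ and $\Lambda$ are not isomorphic, is there a finite $p$ for which $\Gamma$ and $\Lambda$ have no $L^p$ coupling?
\end{Q}

This strengthens the conjectural classification of nilpotent groups up to quasi-isometry, for which we refer to \cite{Cor} and to the cohomological invariants of Shalom \cite{Sha} and Sauer \cite{Sau}.

We know of two obstructions for finite $p>1$. The first is the existence of a central extension of higher class \cite{DLT}. The second, due to L\'opez Neumann and Paucar \cite{LP}, is given by the Betti numbers, for mutually cobounded couplings. Both take finitely many values once the Carnot algebra is fixed, so they cannot determine the Malcev completion in families with moduli. The preprint \cite{Das} announces a positive answer with $p=1$. That statement is incompatible with the second half of Theorem~\ref{Th:Known}, and we do not use it.

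\subsection{Main results}

Let $\fc=\fc_1\oplus\dots\oplus\fc_s$ be a Carnot algebra of class $s\geq3$. Put $V=\fc_1$ and let $\cR=\ker(\bigwedge^2V\to\fc_2)$ be its space of quadratic relations.

\begin{Def}
A plane $P\subset V$ is \emph{detached} if it has a complement $V'$ such that
\[
\cR={\textstyle\bigwedge^2}P\oplus\big(\cR\cap{\textstyle\bigwedge^2}V'\big)
\]
and $(\ad x)^{s-1}$ is injective on $V'$ for every non-zero $x\in P$.
\end{Def}

Thus $P$ is spanned by two commuting generators that appear in no other quadratic relation.

\medskip
\noindent\textbf{Hypothesis (H)}
\begin{itemize}
\item[(H1)] $V$ contains two detached planes with trivial intersection.
\item[(H2)] For $j\leq s/2$ and every non-zero $y\in\fc_j\otimes\bC$, the endomorphism $\ad y$ of $\fc\otimes\bC$ has rank at least two.
\end{itemize}

\begin{Th}\label{Th:Main}
For each $s\geq3$ there is a constant $C_s$ with the following property. Let $\Gamma$ be a torsion-free finitely generated nilpotent group of class $s$ and growth degree $Q$, whose Carnot algebra satisfies \textup{(H)}. Let $\Lambda$ be any torsion-free finitely generated nilpotent group, and let $p>C_sQ$. If $\Gamma$ and $\Lambda$ are $L^p$ orbit equivalent, or more generally have a cobounded $L^p$ coupling, then their real Malcev completions are isomorphic.
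\end{Th}

Nothing is assumed about the actions, and the hypothesis involves only the Carnot algebra. The theorem therefore applies to a whole $L^1$ class at once. Here are two consequences.

\begin{Cor}\label{Cor:Products}
Let $A$ be a finitely generated group and $s\geq3$. The conclusion of Theorem~\ref{Th:Main} holds for the largest torsion-free nilpotent quotient of class $s$ of $\bZ^2*\bZ^2*A$, and for every group with the same Carnot algebra.
\end{Cor}

\begin{Cor}\label{Cor:Family}
There are a finite $p$ and infinitely many nilpotent groups of class three such that any two of them are $L^q$ orbit equivalent for some $q>1$, and no two are $L^p$ orbit equivalent.
\end{Cor}

\paragraph{Main ingredients}
A coupling provides a map $f\colon G\to H$ between the Malcev completions whose distortion on the ball of radius $r$ is at most $r^\kappa$, with $\kappa$ of order $Q/p$. Since this bound is not uniform, the rescalings of $f$ at varying base points need not converge, and Pansu's differentiation theorem gives no rate. We replace it by an argument that tolerates small powers of $r$.

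The key step concerns the image of a detached plane. By Stokes' formula, the signed area of this image in the direction of $P$ is almost invariant under right translation by $\exp P$. The image must then contain a large piece of a translate of $\exp P$, and by a degree argument it stays near this piece. Next we compare the divergence of nearby lines in $G$ and in $H$, and deduce that $f$ is linear on the abelianization up to a power saving. A blow-up argument then removes the fluctuations of $f$ one layer at a time.

Homological arguments of this kind come from the theory of quasiflats \cite{BKS} and from Z\"ust's work on H\"older surfaces \cite{Zus}. The divergence of cosets is a standard tool for maps of Carnot groups, see \cite{Xie}. The blow-up follows Simon's method \cite{Sim}, and the linear system that it produces is handled by a variant of the criterion of Tanaka \cite{Tan} and Ottazzi--Warhurst \cite{OW11}.

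\paragraph{Structure of the paper}
Section~\ref{Sec:Maps} fixes notation and reduces Theorem~\ref{Th:Main} to a statement about a single map. Section~\ref{Sec:Planes} treats planes and the abelianization, and Section~\ref{Sec:Layers} treats the deeper layers. The results above are proved in Section~\ref{Sec:Proofs}. Section~\ref{Sec:Conclusion} lists what remains open.

\section{From couplings to maps}\label{Sec:Maps}

\subsection{Geometry of nilpotent groups}

Let $G$ and $H$ be simply connected nilpotent Lie groups with Carnot algebra $\fc$. We identify $\fg$ and $\fh$ with $\fc$ as vector spaces, so that $\fg^j=\fh^j=\bigoplus_{i\geq j}\fc_i$ and each bracket equals that of $\fc$ up to terms in deeper layers. Let $\delta_r$ act on $\fc_i$ by $r^i$. As $r\to\infty$, the rescaled brackets $\delta_r^{-1}[\delta_r\cdot,\delta_r\cdot]$ converge to the bracket of $\fc$.

Fix a Euclidean norm on $\fc$. Elements of the Lie algebras are viewed as left-invariant vector fields. Both groups carry the Carnot--Carath\'eodory metric $d$ defined by $V$, which is quasi-isometric to any left-invariant Riemannian metric. We write
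\[
|g|=d(e,g),\qquad \jb g=1+|g|.
\]
We denote by $(g)_i$ the component of $\log g$ in $\fc_i$. The abelianization $\ab(g)=(g)_1$ is $1$-Lipschitz. The notation $A\lesssim B$ means $A\leq CB$, where $C$ may depend on the groups and on the map under study.

We use the following classical facts \cite{Gui,Bre}. First,
\begin{equation}\label{eq:box}
|g|\lesssim 1+\max_i|(g)_i|^{1/i},\qquad |(g)_i|\lesssim\jb g^i.
\end{equation}
Second, each $g$ is a product of a bounded number of elements $\exp(tX)$, with $X$ in an orthonormal basis of $V$ and $|t|\lesssim\jb g$. Third, for $\rho\geq1$ there is a \emph{partition of unity at scale $\rho$}. Its members $\chi$ have supports of diameter $\lesssim\rho$, a ball of radius $\rho$ meets a bounded number of these supports, and
\begin{equation}\label{eq:bump}
|Y\chi|\lesssim\rho^{-i},\qquad |YY'\chi|\lesssim\rho^{-i-i'}\qquad\text{for unit vectors }Y\in\fc_i,\ Y'\in\fc_{i'}.
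\end{equation}

The Baker--Campbell--Hausdorff formula and \eqref{eq:box} give three further estimates. If $1\leq\rho\leq R$, $|y|\leq\rho$ and $|g|\leq R$, then
\begin{gather}
|g^{-1}yg|\lesssim\rho^{1/s}R^{1-1/s},\label{eq:conj}\\
|(gy)_s-(g)_s|+|(yg)_s-(g)_s|\lesssim\rho R^{s-1}.\label{eq:top}
\end{gather}
If $P\subset V$ is abelian in $\fc$, then a bracket of $k\geq2$ elements of $P$ lies in $\fg^{k+1}$, or in $\fh^{k+1}$. Hence for $x,x'\in P$ of norm at most $R$,
\begin{equation}\label{eq:plane}
d\big(\exp x\exp x',\exp(x+x')\big)\lesssim R^{1-1/s}.
\end{equation}

\subsection{Tame maps}

For a smooth map $f\colon G\to H$, let $\omega=f^{-1}df$ be the pull-back of the Maurer--Cartan form. We say that $f$ is \emph{$\kappa$-tame} if $|\omega(g)|\lesssim\jb g^\kappa$, the norm being taken in a left-invariant frame. Most of the article is devoted to the next statement.

\begin{Th}\label{Th:Map}
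For each $s\geq3$ there is $\kappa>0$ with the following property. Suppose that $\fc$ has class $s$ and satisfies \textup{(H)}, and that $f\colon G\to H$ is a smooth map such that
\begin{itemize}
\item[\textup{(F1)}] $f$ is $\kappa$-tame;
\item[\textup{(F2)}] $d(g,g')\lesssim(\jb g+\jb{g'})^\kappa\big(1+d(f(g),f(g'))\big)$ for all $g,g'\in G$;
\item[\textup{(F3)}] $\sup_{|g|\leq R_n}|\ab f(g)-\ab g|=o(R_n)$ along some sequence $R_n\to\infty$.
\end{itemize}
Then $G$ and $H$ are isomorphic.
\end{Th}

To produce such a map we use Cantrell's theorem \cite{Can}. It states that an ergodic $L^1$ coupling of nilpotent groups determines an isomorphism $\Phi_\infty$ of their Carnot groups, commuting with dilations, such that $\delta_n^{-1}\alpha(\gamma_n,\cdot)\to\Phi_\infty(g)$ in probability whenever $\delta_n^{-1}\gamma_n\to g$.

\begin{Prop}\label{Prop:Map}
There is $K=K(s)$ such that the following holds for $0<\kappa<1$. If lattices $\Gamma<G$ and $\Lambda<H$ have a cobounded $L^p$ coupling with $p>KQ/\kappa$, then, possibly after exchanging the groups, there is a map satisfying \textup{(F1)--(F3)} for a suitable identification of the Carnot algebras.
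\end{Prop}

\begin{proof}
Pass to an ergodic component, and identify the Carnot algebras so that $\Phi_\infty$ is the identity. We may assume that $X_\Lambda$ is covered by finitely many $\Gamma$-translates of $X_\Gamma$. For $x\in X_\Lambda$ define $\varphi\colon\Gamma\to\Lambda$ and $\psi\colon\Lambda\to\Gamma$ by
\[
\varphi(\gamma)^{-1}\gamma^{-1}x\in X_\Lambda,\qquad \psi(\lambda)^{-1}\lambda^{-1}x\in X_\Gamma.
\]
By coboundedness, $\psi\circ\varphi$ is at bounded distance from the identity.

Put $\kappa_0=\kappa/K$. For a generator $a$, the law of $d(\varphi(\gamma),\varphi(\gamma a))$ does not depend on $\gamma$ and has a moment of order $p$. Since $\kappa_0p>Q$, the series $\sum_\gamma\jb\gamma^{-\kappa_0p}$ converges. The Borel--Cantelli lemma gives, for almost every $x$,
\[
d(\varphi(\gamma),\varphi(\gamma a))\lesssim\jb\gamma^{\kappa_0},
\]
and the same bound holds for $\psi$. In particular $|\varphi(\gamma)|\lesssim\jb\gamma^{1+\kappa_0}$. Applying $\psi$ to a geodesic from $\varphi(\gamma)$ to $\varphi(\gamma')$, we obtain (F2) for $\varphi$, with exponent $2\kappa_0$.

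By Minkowski's inequality, $\|\ab\varphi(\gamma)-\ab\varphi(\gamma')\|_{L^p}\lesssim d(\gamma,\gamma')$. As $p>Q$, chaining over dyadic nets shows that the maximum of $|\ab\varphi(\gamma)-\ab\varphi(\gamma')|$, over pairs at distance at most $\theta n$ in the ball of radius $n$, has $L^p$ norm $\lesssim\theta^{1-Q/p}n$. With Cantrell's theorem this yields
\[
\frac1n\max_{|\gamma|\leq n}|\ab\varphi(\gamma)-\ab\gamma|\longrightarrow0
\]
in probability, hence almost surely along a subsequence. Fix an $x$ for which all these properties hold.

Finally, choose a compactly supported smooth function $\chi\geq0$ with $\sum_\gamma\chi(\gamma^{-1}g)=1$, and define $f(g)$ by
\[
\sum_\gamma\chi(\gamma^{-1}g)\log\big(f(g)^{-1}\varphi(\gamma)\big)=0.
\]
This equation is solved uniquely, layer by layer. The solution is equivariant under left translations of $H$, and it is polynomial in the weights and in the $\log\varphi(\gamma)$, of degree bounded in terms of $s$. Thus $|\omega(g)|$ and the distance from $f(g)$ to $\varphi(\gamma)$, for $\gamma$ nearest to $g$, are $\lesssim\jb g^{K'\kappa_0}$ with $K'=K'(s)$. Properties (F1)--(F3) follow once $K$ is large enough.
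\end{proof}

\section{Images of planes}\label{Sec:Planes}

In this section $f$ satisfies (F1)--(F3), and $v=\ab\circ f$. Our goal is the following power saving.

\begin{Prop}\label{Prop:Ab}
Assume \textup{(H1)}. There is $\eta'=\eta'(s)>0$ such that, if $\kappa$ is small in terms of $s$, then $u=v-\ab$ satisfies
\[
|u(qg)-u(q)|\lesssim\big(|g|+\jb q^{\sqrt\kappa}\big)^{1-\eta'}\qquad(q,g\in G).
\]
\end{Prop}

Put $\epsilon=2\sqrt\kappa$. A pair $(q,r)$ is \emph{admissible} if $r\geq\max(r_0,\jb q^{\sqrt\kappa})$, where $r_0$ is a large constant. For such a pair and for $g,g'\in B(q,r^2)$, conditions (F1) and (F2) give
\begin{equation}\label{eq:bilip}
r^{-\epsilon}d(g,g')-1\leq d(f(g),f(g'))\leq r^\epsilon\big(1+d(g,g')\big).
\end{equation}
We write $A\prec B$ if $A\lesssim r^{K\epsilon}B$ for some $K$ depending only on $s$. The exponents $\tau,\eta,\eta_1,\beta$ introduced below depend only on $s$. We take $\kappa$ so small that the finitely many losses $K\epsilon$ are negligible compared with them, and then take $r_0$ large.

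\subsection{Planes are sent close to planes}

Fix a detached plane $P$ with complement $V'$, and let $\pr_P$ and $\pr_{V'}$ be the two projections. Let $X_a,X_b$ be an orthonormal basis of $P$, and let $S_r\subset P$ be the square $[-r,r]^2$. For $q\in G$ and $x\in P$ put
\[
F(x)=f(q\exp x),\qquad w_q(x)=\pr_P\big(v(q\exp x)-v(q)\big).
\]
Set $\tau=1/(8s(s+1))$ and $\eta=\tau/(2s^2)$.

\begin{Def}
An admissible pair $(q,r)$ is \emph{flat} if
\[
d\big(F(x),f(q)\exp w_q(x)\big)\leq r^{1-\eta}\qquad\text{for all }x\in S_r.
\]
It is \emph{winding} if $|w_q|\geq r^{1-2\epsilon}$ on $\partial S_r$ and $w_q(\partial S_r)$ has non-zero winding number about $0$.
\end{Def}

\begin{Prop}\label{Prop:Flat}
Every admissible pair is flat.
\end{Prop}

We show that winding implies flat at the same scale, and that flat implies winding at smaller scales. Both implications use a form of Borsuk's theorem.

\begin{Lmm}\label{Lmm:Borsuk}
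Let $D\subset\bR^2$ be a disc or a square centred at $0$, let $h\colon D\to\bR^2$ be continuous, and let $b>0$. Suppose that $|h(x)-h(-tx)|\geq b$ for all $x\in\partial D$ and $t\in[0,1]$. Then $h(\partial D)$ has odd winding number about $h(0)$, and $h(D)$ contains the open disc of radius $b$ centred at $h(0)$.
\end{Lmm}

\begin{proof}
The maps $x\mapsto h(x)-h(-tx)$ form a homotopy in $\bR^2\setminus\{0\}$ from $h-h(0)$ to an odd map of $\partial D$. The winding number is constant on the open disc, since this disc does not meet $h(\partial D)$.
\end{proof}

\begin{Lmm}\label{Lmm:Winding}
Every winding pair is flat.
\end{Lmm}

\begin{proof}
Let $(q,r)$ be winding. We use four scales:
\[
\ell=r/\lceil r^{1/(2s)}\rceil,\qquad \rho=r^{1-\tau},\qquad r_1=r\lceil r^{5\epsilon}\rceil,\qquad r_2=r^{1+3\epsilon}.
\]
By \eqref{eq:plane} and \eqref{eq:bilip}, for $x,x'\in S_{r_1}$ we have
\begin{equation}\label{eq:F}
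r^{-\epsilon}|x-x'|-1\leq d(F(x),F(x'))\lesssim r^\epsilon(|x-x'|+\ell).
\end{equation}

\emph{Step 1: an almost invariant signed measure.}
Divide $S_{r_1}$ into square cells of side $\ell$, and join the images of adjacent vertices by geodesics of $H$. Each cell $c$ gives a closed horizontal loop of length $\lesssim r^\epsilon\ell$. Let $y_c$ be the image of one of its vertices.

The projection of this loop to $V$ has an area bivector in $\bigwedge^2V$. This bivector lies in $\cR$, because the loop closes up modulo $\exp\fh^3$. Since $P$ is detached, it has the form
\[
m(c)\,X_a\wedge X_b+(\text{an element of }{\textstyle\bigwedge^2}V').
\]
For a function $\phi$ on $H$ put $\mu(\phi)=\sum_cm(c)\phi(y_c)$. Let $\|\phi\|_2$ be the supremum of $|XX'\phi|$ over unit vectors $X,X'\in V$.

Let $a,b$ be the functions on $H$ given by the coordinates of $\pr_P(\ab y-v(q))$. Expand $\phi$ to first order along the loop of $c$. The area bivector has no component mixing $P$ and $V'$, so only the derivative $X_a\phi$ contributes:
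\begin{equation}\label{eq:cell}
\oint_c\phi\,db=m(c)X_a\phi(y_c)+O\big(\|\phi\|_2(r^\epsilon\ell)^3\big).
\end{equation}
The same formula holds for $-\oint_c\phi\,da$ and $X_b\phi$. When we sum over the cells, the interior edges cancel. Hence, if $\phi$ vanishes on the loop that corresponds to $\partial S_{r_1}$,
\begin{equation}\label{eq:transport}
|\mu(X\phi)|\prec r^2\ell\,\|\phi\|_2\qquad\text{for all unit vectors }X\in P.
\end{equation}

\emph{Step 2: a place where $\mu$ does not vanish.}
Let $\psi\geq0$ be a bump function on $P$ of height one, adapted to the disc of radius $r^{1-2\epsilon}/2$. We view it as a function of $(a,b)$ on $H$. Let $\mu_0$ be the part of $\mu$ that comes from the cells of $S_r$.

Apply \eqref{eq:cell} to a primitive of $\psi$ in the variable $a$, and sum over these cells. By Green's formula and the winding assumption, the boundary integral is a non-zero integer multiple of $\int_P\psi$. The error is $\prec r\ell$. Therefore $|\mu_0(\psi)|\gtrsim r^{2-4\epsilon}$.

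Take a partition of unity of $H$ at scale $\rho$. By \eqref{eq:F}, the number of its members whose support meets $F(S_r)$ is $\prec(r/\rho)^2$. For one of them, say $\chi$, the function $\phi=\chi\psi$ thus satisfies $\rho^2\prec|\mu_0(\phi)|$. It also satisfies \eqref{eq:bump}.

Choose $x_0\in S_r$ such that $\phi$ does not vanish at $y_0=F(x_0)$. Then $|w_q(x_0)|\leq r^{1-2\epsilon}/2$, so $x_0$ is at distance $\gtrsim r^{1-3\epsilon}$ from $\partial S_r$. By \eqref{eq:F}, the cells outside $S_r$ are sent to distance $\gtrsim r^{1-4\epsilon}$ from $y_0$, which is much larger than $\rho$. We conclude that
\begin{equation}\label{eq:signal}
\rho^2\prec|\mu(\phi)|.
\end{equation}

\emph{Step 3: the image contains a piece of a plane.}
For $x\in P$ with $|x|\leq r_2$, put $\phi^x(y)=\phi(y\exp(-x))$. By \eqref{eq:conj}, the support of $\phi^x$ lies within distance $\prec r^{1-\tau/s}$ of $y_0\exp x$. It avoids the boundary loop of $S_{r_1}$, which is at distance $\gtrsim r^{1+4\epsilon}$ from $y_0$.

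For a unit vector $X\in V$, the component of $\Ad(\exp x)X$ in $\fc_i$ is $\lesssim r_2^{\,i-1}$. So \eqref{eq:bump} gives $\|\phi^x\|_2\prec\rho^{-2}(r/\rho)^{2s-2}$. The derivative of $\phi^{tx}$ in $t$ is $-x\phi^{tx}$, and integrating \eqref{eq:transport} we get
\[
|\mu(\phi^x)-\mu(\phi)|\prec\rho^2\,\frac\ell r\Big(\frac r\rho\Big)^{2s+2}\lesssim\rho^2r^{-1/(4s)}.
\]
In view of \eqref{eq:signal}, $\mu(\phi^x)\neq0$. There is therefore a point $h(x)\in S_{r_1}$ with
\begin{equation}\label{eq:section}
d\big(F(h(x)),y_0\exp x\big)\prec r^{1-\tau/s}.
\end{equation}

\emph{Step 4: this piece contains the image of $S_r$.}
By \eqref{eq:plane}, \eqref{eq:F} and \eqref{eq:section}, we have $|h(x)-h(x')|\prec|x-x'|+r^{1-\tau/s}$. Interpolating on a fine triangulation, we can make $h$ continuous on the disc $|x|\leq r_2$ while keeping \eqref{eq:section}.

If $|x-x'|\geq r_2$, then \eqref{eq:F} and \eqref{eq:section} give $|h(x)-h(x')|\gtrsim r^{1+2\epsilon}$. They also give $|h(0)-x_0|\prec r^{1-\tau/s}$. By Lemma~\ref{Lmm:Borsuk}, the image of $h$ contains $S_r$.

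Now write $0=h(x_1)$ and, for a given $x\in S_r$, write $x=h(x_2)$. By \eqref{eq:section}, \eqref{eq:conj} and \eqref{eq:plane}, the element $F(0)^{-1}F(x)$ is within distance $\prec r^{1-\tau/s^2}$ of $\exp(x_2-x_1)$. Projecting to $P$ shows that $|w_q(x)-(x_2-x_1)|\prec r^{1-\tau/s}$. Since $\eta=\tau/(2s^2)$, the pair is flat.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Flat}]
Suppose that $(q,r)$ is flat and that $(q,r')$ is admissible, with $r^{1-\eta/2}\leq r'\leq r$. Then $r^{1-\eta}\leq r'^{\,1-\eta/2}$. Flatness, \eqref{eq:plane} and \eqref{eq:bilip} at scale $r'$ give, for $x,x'\in S_{r'}$,
\[
r'^{\,-\epsilon}|x-x'|\lesssim|w_q(x)-w_q(x')|+r'^{\,1-\eta/2}.
\]
Thus $|w_q(x)-w_q(x')|\geq r'^{\,1-2\epsilon}$ when $|x-x'|\geq r'$. By Lemma~\ref{Lmm:Borsuk} the pair $(q,r')$ is winding, and by Lemma~\ref{Lmm:Winding} it is flat.

Fix $q$. By (F3), $w_q(x)=x+o(R_n)$ on $S_{R_n/4}$. So $(q,R_n/4)$ is winding, hence flat, for all large $n$. Descending from these scales we reach every admissible $r$.
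\end{proof}

\subsection{Divergence of lines}

Two lines of direction $X_a$ that start at $q$ and $qg$ drift apart in a central direction, at a rate that depends linearly on $\ab g$. By Proposition~\ref{Prop:Flat} we can compute the drift of their images as well. Comparing the two will give information on
\[
\Delta_g(q)=\pr_{V'}\big(v(qg)-v(q)\big).
\]

For $x\in P$ let $T_x=(-\ad x)^{s-1}/(s-1)!$, as a map $V\to\fc_s$. This map is the same in $\fg$, $\fh$ and $\fc$. It vanishes on $P$, and $|T_xy|\gtrsim|x|^{s-1}|y|$ for $y\in V'$.

Fix $0<\beta\leq\eta/2$ and an admissible pair $(q_0,r)$. Put
\[
t=r^{1+\beta},\qquad \zeta=(t^{s-1}r)^{1/s},\qquad k=\exp(tX_a).
\]
For $|g|\leq r$ let $z_g=\exp(T_{tX_a}\ab g)$. This is a central element, and $|z_g|\lesssim\zeta$. For $q\in B(q_0,t)$ and central $z$, put
\[
x_q=w_q(tX_a),\qquad c(q,z)=f(qk)^{-1}f(qkz).
\]

\begin{Lmm}\label{Lmm:Drift}
For $q\in B(q_0,t)$ and $|g|\leq r$ we have $t\prec|x_q|\prec t$ and
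\[
\big|(c(q,z_g))_s-T_{x_q}\Delta_g(q)\big|\prec t^{s-1}r^{1-\beta/s^2}.
\]
\end{Lmm}

\begin{proof}
Call an element \emph{short} if its length is $\prec\zeta r^{-\beta/s^2}$. The logarithm of $k^{-1}gk$ is the sum of the terms $(-t\ad X_a)^n(g)_i/n!$. Such a term lies in $\fg^{n+i}$ and has norm $\lesssim t^nr^i$. Apart from the term $n=s-1$, $i=1$, all the non-zero ones have $n/(n+i)\leq(s-2)/(s-1)$. By \eqref{eq:box},
\begin{equation}\label{eq:drift}
k^{-1}gk=z_g\cdot(\text{short}).
\end{equation}

The pairs $(q,t)$ and $(qg,t)$ are admissible, hence flat, and $t^{1-\eta}\leq r$. So
\[
f(qk)=f(q)\exp(x_q)\cdot(\text{short}),\qquad f(qgk)=f(qg)\exp(x_{qg})\cdot(\text{short}).
\]
With \eqref{eq:bilip}, the first identity gives the bounds on $|x_q|$. Put $g'=f(q)^{-1}f(qg)$, so that $|g'|\prec r$. By \eqref{eq:drift} and \eqref{eq:bilip},
\[
c(q,z_g)=(\text{short})\cdot\exp(-x_q)\,g'\exp(x_{qg})\cdot(\text{short}).
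\]
The left side has length $\prec\zeta$. Projecting to $V$, we see that $x=x_{qg}-x_q$ satisfies $|x|\prec\zeta$.

By \eqref{eq:plane}, $\exp(x_{qg})=\exp(x_q)\exp(x)\cdot(\text{short})$. The computation that gave \eqref{eq:drift} also gives
\[
\exp(-x_q)\,g'\exp(x_q)=\exp\big(T_{x_q}\Delta_g(q)\big)\cdot(\text{short}).
\]
The first factor on the right is central. Hence
\[
c(q,z_g)=\exp\big(T_{x_q}\Delta_g(q)\big)\cdot(\text{short})\cdot\exp(x)\cdot(\text{short}).
\]
Since $(\exp x)_s=0$ and $\zeta^s=t^{s-1}r$, the lemma follows from \eqref{eq:top}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Ab}]
First take $\beta=\eta/2$ and $g\in[G,G]$. Then $z_g=e$, and Lemma~\ref{Lmm:Drift} shows that for every admissible $(q_0,r)$,
\begin{equation}\label{eq:vertical}
|\Delta_g(q_0)|\prec r^{1-\eta_1}\qquad(g\in[G,G],\ |g|\leq r),
\end{equation}
where $\eta_1=\eta/(2s^2)$.

Next take $\beta=\eta_1/2$ and any $g$ with $|g|\leq r$. Put $z=z_g$ and $q_1=q_0z^{-1}$. We have $z_{g^{-1}}=z^{-1}$ and $c(q_0,z^{-1})=c(q_1,z)^{-1}$. Lemma~\ref{Lmm:Drift}, applied to both sides, gives
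\[
\big|T_{x_{q_0}}\Delta_{g^{-1}}(q_0)+T_{x_{q_1}}\Delta_g(q_1)\big|\prec t^{s-1}r^{1-\beta/s^2}.
\]
We may replace $q_1$ by $q_0$ in this estimate. Indeed, $z$ is central, so $|x_{q_1}-x_{q_0}|\prec\zeta=tr^{-\beta/s}$. Moreover \eqref{eq:vertical}, applied at $q_0$ and $q_0g$ at a scale comparable to $\zeta$, gives
\[
|\Delta_g(q_1)-\Delta_g(q_0)|\prec\zeta^{1-\eta_1}\leq r^{1-\eta_1/2}.
\]
The lower bound on $T_{x_{q_0}}$ now yields $|\Delta_g(q_0)+\Delta_{g^{-1}}(q_0)|\prec r^{1-\beta/s^2}$.

This bounds a second difference of $v$ modulo $P$. By (H1), the same bound holds modulo a second plane that meets $P$ trivially. With $\eta'=\eta_1/(4s^2)$ we obtain
\begin{equation}\label{eq:second}
|v(qg)+v(qg^{-1})-2v(q)|\lesssim r^{1-\eta'}\qquad\text{for $(q,r)$ admissible and }|g|\leq r.
\end{equation}

Let $Y\in V$ be a unit vector, and put $\sigma(t)=\big(u(q\exp tY)-u(q)\big)/t$. For $t\geq C\jb q^{\sqrt\kappa}$, with $C$ large, \eqref{eq:second} gives $|\sigma(2t)-\sigma(t)|\lesssim t^{-\eta'}$. So $\sigma(2^nt)$ converges, and by (F3) its limit is $0$. Hence $|\sigma(t)|\lesssim t^{-\eta'}$.

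A shorter segment is the difference of two segments of length comparable to $\jb q^{\sqrt\kappa}$. This proves the proposition for $g=\exp tY$. A general $g$ is a product of a bounded number of such elements.
\end{proof}

\section{Climbing the lower central series}\label{Sec:Layers}

We now modify $f$ so that $\omega$ becomes constant modulo deeper and deeper terms of the lower central series. The modification at layer $j$ rests on Proposition~\ref{Prop:Layer}. We begin with two linear statements.

\subsection{Two linear lemmas}

\begin{Lmm}\label{Lmm:Lift}
Let $\bar\fh$ be a quotient of $\fh$, and let $\mathfrak n\subset\bar\fh$ be an abelian ideal. Let $f$ be $\kappa$-tame with $\kappa<1$. If $\omega$ projects to a constant form $\Phi\colon\fg\to\bar\fh/\mathfrak n$, then $\Phi$ lifts to a homomorphism $\fg\to\bar\fh$.
\end{Lmm}

\begin{proof}
Choose a linear lift $\Psi$ of $\Phi$, and write $\omega=\Psi+b$ in $\bar\fh$. Since $\mathfrak n$ is abelian, the Maurer--Cartan equation reads
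\[
Xb(Y)-Yb(X)+(\partial b)(X,Y)+[\Psi X,\Psi Y]-\Psi[X,Y]=0,
\]
where $(\partial b)(X,Y)=[\Psi X,b(Y)]-[\Psi Y,b(X)]-b([X,Y])$.

Integrate this against a smooth probability density supported in a ball of radius $\lesssim R$ about $e$, whose first derivatives have $L^1$ norm $\lesssim1/R$. After integration by parts, the first two terms contribute $O(R^{\kappa-1})$. So the constant form $[\Psi\cdot,\Psi\cdot]-\Psi[\cdot,\cdot]$ lies in the closure of the image of $\partial$ on $\operatorname{Hom}(\fg,\mathfrak n)$. This image is finite-dimensional, so the form equals $-\partial b_0$ for a constant $b_0$. Then $\Psi+b_0$ is a homomorphism.
\end{proof}

Let $G_\infty$ be the Carnot group with Lie algebra $\fc$. For $j=1$, the next lemma is the classical criterion for contact vector fields \cite{Tan,OW11}.

\begin{Lmm}\label{Lmm:Finite}
Suppose that $\ad y$ has rank at least two for every non-zero $y\in\fc_j\otimes\bC$. Let $U_i\colon G_\infty\to\fc_i$, for $j\leq i\leq s$, be continuous functions such that, in the sense of distributions,
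\begin{equation}\label{eq:linear}
XU_{i+1}+[X,U_i]=0\qquad(X\in V,\ j\leq i<s).
\end{equation}
Then the $U_i$ are polynomials.
\end{Lmm}

\begin{proof}
We work over $\bC$. Let $M$ be the module over the enveloping algebra of $\fc$ generated by symbols for the coordinates of the $U_i$, with the relations \eqref{eq:linear}. It is graded if the coordinates of $U_i$ have degree $-i$. It suffices to show that $M$ is finite-dimensional, since then all derivatives of $U_i$ of high order vanish.

The quotient $M/[\fc,\fc]M$ is a finitely generated graded module over the symmetric algebra of $V$. If it is infinite-dimensional, its support contains a covector $\xi\neq0$. This gives vectors $y_i\in\fc_i$, not all zero, with $[X,y_i]=-\xi(X)y_{i+1}$ for $X\in V$, where $y_{s+1}=0$. Necessarily $y_j\neq0$. The elements of $V$ act on the span of the $y_i$ by multiples of one operator, so $[\fc,\fc]$ kills this span. Thus $\ad y_j$ has rank at most one, a contradiction.

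Now go from $[\fc,\fc]$ to $0$ along a chain of graded ideals, each of codimension one in the previous one. Let $\mathfrak k'\subset\mathfrak k=\mathfrak k'\oplus\bC Z$ be a step of this chain, with $Z$ homogeneous of degree $n$. Then $Z$ is central modulo $\mathfrak k'$. Put $N=M/\mathfrak k'M$, and suppose that $N/ZN=M/\mathfrak kM$ is finite-dimensional.

The map $Z\colon N_i\to N_{i+n}$ is onto for large $i$, hence bijective for $i\geq i_0$. The quotient $N_{\geq i_0}/(Z-1)N_{\geq i_0}$ is then a $\fc$-module of dimension $\sum_{i_0\leq i<i_0+n}\dim N_i$, on which $Z$ acts as the identity. But $Z$ is a sum of commutators and has trace zero. So $N_{\geq i_0}=0$, and we conclude by induction.
\end{proof}

\subsection{Fluctuations in one layer}

\begin{Prop}\label{Prop:Layer}
Assume \textup{(H2)}. Let $1\leq j\leq s/2$ and $0<\kappa<1/4$, and let $f$ be $\kappa$-tame. Let $\Phi\colon\fg\to\fh/\fh^{j+1}$ be a homomorphism that induces the identity on $V$. Suppose that
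\[
\omega\equiv\Phi+du\pmod{\fh^{j+1}}
\]
for a function $u\colon G\to\fc_j$. If $j=1$, suppose also that $|du|\to0$ at infinity. Then there is a linear map $L\colon V\to\fc_j$ such that $|u(g)-L\ab g|\lesssim\jb g^{4\kappa}$.
\end{Prop}

The idea is to bound the second differences of $u$ by contradiction. At a place where they are too large, we compare the images of one loop at two base points. Both images close up, and to first order this is the system \eqref{eq:linear}. The terms by which the brackets of $\fg$ and $\fh$ differ are common to the two images, so they do not enter the comparison.

\begin{proof}
For $q\in G$ and $r\geq1$ put
\[
D(q,r)=\max_{|g|,|g'|\leq r}\big|u(qgg')-u(qg)-u(qg')+u(q)\big|.
\]
We claim that
\begin{equation}\label{eq:D}
D(q,r)\lesssim(\jb q+r)^{4\kappa}.
\end{equation}
Let us first see why this suffices. Normalize so that $u(e)=0$. For $X$ in a basis of $V$, the continuous function $t\mapsto u(\exp tX)$ is additive up to an error of exponent $4\kappa<1$. Hence $2^{-n}u(\exp 2^ntX)$ converges to a linear function $tL(X)$, which differs from $u(\exp tX)$ by $O((1+|t|)^{4\kappa})$. Writing $g$ as a bounded product of such elements and using \eqref{eq:D} again gives the proposition.

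\emph{Step 1: choice of base points and scales.}
Tameness gives $D(q,r)\lesssim(\jb q+r)^\kappa r$. So for each $\nu>0$ the quantity
\[
M_\nu=\sup_{q,r}\frac{D(q,r)}{(\jb q+r)^{2\kappa}\,(r^{2\kappa}+\nu r^{3/2})}
\]
is finite. If it stays bounded as $\nu\to0$, then \eqref{eq:D} holds. Suppose that it does not. Take $\nu_n\to0$, and $(q_n,r_n)$ at which the ratio is at least $M_{\nu_n}/2$. Put $D_n=D(q_n,r_n)$ and $\Lambda_n=(\jb{q_n}+r_n)^\kappa$. From $M_{\nu_n}\Lambda_n^2\lesssim D_n\lesssim\Lambda_nr_n$ we get
\begin{equation}\label{eq:small}
\Lambda_n/D_n\to0,\qquad\Lambda_n/r_n\to0,\qquad\theta_n:=D_n/r_n^{\,j}\to0.
\end{equation}
For $j=1$ the last limit uses the assumption on $du$.

The choice of $(q_n,r_n)$ also gives, for $\lambda\geq1$,
\begin{align}
D(q_n,\lambda r_n)&\leq2\lambda^{3/2+2\kappa}D_n,\label{eq:up}\\
D(q,r)&\leq C_\lambda D_n(r/r_n)^{2\kappa}\qquad\text{if }d(q,q_n)\leq\lambda r_n\text{ and }1\leq r\leq\lambda r_n.\label{eq:down}
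\end{align}

\emph{Step 2: passing to the limit.}
Put
\[
B_n(g,g')=\big(u(q_ngg')-u(q_ng)-u(q_ng')+u(q_n)\big)/D_n.
\]
Fix a unit vector $X\in V$, and let $I_t(q)=u(q\exp tX)-u(q)$. For $1\leq t\leq r_n$ choose $N$ with $r_n/2<2^Nt\leq r_n$. If $q,q'\in B(q_n,\lambda r_n)$, then by \eqref{eq:down}
\[
|I_t(q)-2^{-N}I_{2^Nt}(q)|\leq\sum_{i<N}2^{-i}D(q,2^it)\leq C_\lambda D_n(t/r_n)^{2\kappa},
\]
and $|I_{2^Nt}(q)-I_{2^Nt}(q')|\leq C_\lambda D_n$. Therefore
\[
|I_t(q)-I_t(q')|\leq C_\lambda D_n(t/r_n)^{2\kappa}.
\]
For $t\leq1$ the left side is $O(\Lambda_n)=o(D_n)$.

Let $\mathcal G$ be the group of sequences $\mathbf g=(g_n)$ with $|g_n|=O(r_n)$. Since every element is a bounded product of horizontal segments, the last estimates show that for $\mathbf g\in\mathcal G$ the functions $y\mapsto B_n(g_n,\delta_{r_n}y)$ are asymptotically equicontinuous on compact sets. Along a fixed non-principal ultrafilter they converge locally uniformly to a continuous function $w_{\mathbf g}\colon G_\infty\to\fc_j$. We have $w_{\mathbf g}(e)=0$, and by \eqref{eq:up} the growth exponent of $w_{\mathbf g}$ is at most $3/2+2\kappa<2$.

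\emph{Step 3: the linear equation.}
Fix $\mathbf g$ and write $w=w_{\mathbf g}$. Let $\sigma$ be a closed horizontal polygon in $G_\infty$, based at $e$, with left-trivialized velocity $\dot\sigma$. The curve in $G$ that starts at $e$ with velocity $r_n\dot\sigma$ ends at distance $o(r_n)$ from $e$. We close it by a horizontal path run at speed $r_n$, and call the resulting loop $\sigma_n$.

Let $H_n$ be the group $H$ with its bracket rescaled by $\delta_{r_n}$. Consider the two loops in $H_n$
\[
c_n=\delta_{r_n}^{-1}\big(f(q_n)^{-1}f(q_n\sigma_n)\big),\qquad c_n'=\delta_{r_n}^{-1}\big(f(q_ng_n)^{-1}f(q_ng_n\sigma_n)\big),
\]
and let $\xi_n,\xi_n'$ be their left-trivialized velocities. The components of these velocities in $\fc_i$, for $i\geq2$, are $O(\Lambda_nr_n^{1-i})$. By \eqref{eq:small}, and by the assumption on $du$ if $j=1$, both velocities are uniformly bounded and converge to $\dot\sigma$ in $L^1$.

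Put $w_n=B_n(g_n,\sigma_n)$. This function vanishes at both ends of the loop and converges uniformly to $w\circ\sigma$. The velocities $\xi_n$ and $\xi_n'$ agree in the layers below $j$. In layer $j$ their difference is $\theta_n\dot w_n$. In deeper layers it is $O(\Lambda_nr_n^{-j})=o(\theta_n)$. Thus, uniformly,
\[
\xi_n'-\xi_n=\theta_n\dot w_n+o(\theta_n).
\]
It follows that the loop $\tilde c_n=c_n'\exp(-\theta_nw_n)$ has velocity
\begin{align*}
\tilde\xi_n&=\xi_n'+\theta_n[w_n,\xi_n']-\theta_n\dot w_n-\tfrac12\theta_n[w_n,\theta_n\dot w_n]+O(\theta_n^2)\\
&=\xi_n+\tfrac12\theta_n[w_n,\xi_n+\xi_n']+o(\theta_n).
\end{align*}
The closed curve $\tilde c_nc_n^{-1}$ has velocity $\Ad(c_n)(\tilde\xi_n-\xi_n)=O(\theta_n)$, so the integral of this velocity is $O(\theta_n^2)$. Dividing by $\theta_n$ and passing to the limit, we obtain
\[
\oint\Ad(\sigma)[w(\sigma),\dot\sigma]\,dt=0.
\]

The same integral, taken along a horizontal polygon from $e$ to $y$, therefore defines a continuous function $\Psi(y)$ with values in $\bigoplus_{i>j}\fc_i$. It satisfies $X\Psi=\Ad(y)[w,X]$ for $X\in V$. The components of $U(y)=w(y)+\Ad(y^{-1})\Psi(y)$ then solve \eqref{eq:linear}, with $U_j=w$. By Lemma~\ref{Lmm:Finite}, $w$ is a polynomial. Its growth exponent is less than two and $w(e)=0$, so $w$ is a homomorphism.

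\emph{Step 4: the contradiction.}
For $\mathbf g,\mathbf g'\in\mathcal G$ let $B(\mathbf g,\mathbf g')=\lim B_n(g_n,g_n')$. By Step 3, $B$ is additive in its second variable. It also satisfies the cocycle identity
\[
B(\mathbf g,\mathbf g'\mathbf g'')+B(\mathbf g',\mathbf g'')=B(\mathbf g\mathbf g',\mathbf g'')+B(\mathbf g,\mathbf g'),
\]
so it is additive in its first variable too. Choose $g_n,g_n'$ that realize $D_n$. Then $|B(\mathbf g^N,\mathbf g'^N)|=N^2$ for all $N$, which contradicts \eqref{eq:up}.
\end{proof}

\section{Rigidity of the couplings}\label{Sec:Proofs}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{Th:Map}]
We modify $f$ by right multiplication. If $U\colon G\to\fh^j$ is smooth, then the form associated with $f\exp(-U)$ is
\[
\Ad(\exp U)\,\omega+\exp(U)\,d\exp(-U).
\]
It is congruent to $\omega-dU$ modulo $\fh^{j+1}$, and its norm is $\lesssim(1+|U|)^{s-1}(|\omega|+|dU|)$.

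Let $u=\ab f-\ab$ and $\rho(g)=\jb g^{\sqrt\kappa}$. The function $\rho$ varies slowly and $G$ is doubling at large scales. So there is a smooth partition of unity $(\chi_i)$ of bounded multiplicity, with $\chi_i$ supported in a ball $B(g_i,\rho(g_i))$ and $|d\chi_i|\lesssim1/\rho$. Put $u_1=\sum_i\chi_iu(g_i)$. By Proposition~\ref{Prop:Ab},
\[
|u-u_1|\lesssim\rho,\qquad|du_1|\lesssim\rho^{-\eta'}.
\]
The map $f_1=f\exp(u_1-u)$ is therefore $\kappa_1$-tame, with $\kappa_1=s\sqrt\kappa$. It satisfies the assumptions of Proposition~\ref{Prop:Layer} for $j=1$ and $\Phi=\ab$.

Put $m=\lfloor s/2\rfloor$ and $\kappa_{j+1}=4s\kappa_j$, and take $\kappa$ so small that $\kappa_{m+1}<1/4$. Suppose that $j\leq m$ and that $f_j$ is $\kappa_j$-tame and satisfies the assumptions of Proposition~\ref{Prop:Layer}, with data $\Phi_j$ and $u_j$. Let $L$ be the linear map given by that proposition. If $j=1$ then $L=0$, because $u_1$ is sublinear.

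The map $f_{j+1}=f_j\exp(L\circ\ab-u_j)$ is $\kappa_{j+1}$-tame. Modulo $\fh^{j+1}$, its form is the constant $\Phi_j+L\circ\ab$. By Lemma~\ref{Lmm:Lift}, this constant lifts to a homomorphism $\Phi_{j+1}\colon\fg\to\fh/\fh^{j+2}$. The difference between the form of $f_{j+1}$ and $\Phi_{j+1}$ is central in $\fh/\fh^{j+2}$. By the Maurer--Cartan equation it is closed, so it equals $du_{j+1}$ for some $u_{j+1}\colon G\to\fc_{j+1}$. The induction can thus continue.

The form of $f_{m+1}$ is constant modulo the ideal $\fh^{m+1}$, which is abelian because $2m+2>s$. A last application of Lemma~\ref{Lmm:Lift} gives a homomorphism $\fg\to\fh$ that induces the identity on $V$. It is onto, and $\dim\fg=\dim\fh$, so it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:Main}]
Take $C_s=K/\kappa$, with $\kappa$ from Theorem~\ref{Th:Map} and $K$ from Proposition~\ref{Prop:Map}. By Theorem~\ref{Th:Known} the two groups have the same Carnot algebra, so the hypotheses are symmetric in $\Gamma$ and $\Lambda$. Proposition~\ref{Prop:Map} provides a map to which Theorem~\ref{Th:Map} applies.
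\end{proof}

\subsection{Examples}

\begin{Lmm}\label{Lmm:Free}
Let $\fp_1,\fp_2$ be abelian Lie algebras of dimension two, placed in degree one. Let $\mathfrak a$ be a graded Lie algebra, possibly zero, generated by a finite-dimensional space in degree one. For $s\geq3$, the quotient of the free product $\fp_1*\fp_2*\mathfrak a$ by its terms of degree greater than $s$ satisfies \textup{(H)}.
\end{Lmm}

\begin{proof}
Write the free product as $\fp_1*\mathfrak b$, and let $\mathcal S$ be the enveloping algebra of $\fp_1$, a polynomial ring. By the normal form in free products, the enveloping algebra of $\fp_1*\mathfrak b$ is the direct sum of $\mathcal S$ and of a free $\mathcal S$-bimodule that contains $\mathfrak b$. For non-zero $x\in\fp_1$, the map $\ad x$ acts on this free bimodule as multiplication by $x\otimes1-1\otimes x$, which is injective. The same holds over $\bC$, and with $\fp_2$ in place of $\fp_1$.

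In particular $(\ad x)^{s-1}$ is injective on the degree one part of $\mathfrak b$. The quadratic relations of a free product are those of its factors. So $\fp_1$ and $\fp_2$ are detached, which is (H1).

Let $y\in\fc_j\otimes\bC$, with $j<s$, be such that $\ad y$ has rank at most one. Then $y$ commutes with a non-zero element of each $\fp_i\otimes\bC$. These relations have degree at most $s$, so they hold in the free product. By the first paragraph, $y$ lies in both $\fp_1\otimes\bC$ and $\fp_2\otimes\bC$. Hence $y=0$, which proves (H2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Products}]
Filter real group algebras by the powers of the augmentation ideal. By the normal form in free products, the graded algebra of a free product of groups is the free product of the graded algebras of the factors. By Quillen's theorem \cite{Qui}, the graded algebra of a group is the enveloping algebra of the real graded Lie algebra of its lower central series. So the Carnot algebra in question is that of Lemma~\ref{Lmm:Free}, with $\mathfrak a=\gr(A)\otimes\bR$.
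\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Family}]
Let $\ff=\ff_1\oplus\ff_2\oplus\ff_3$ be the free nilpotent Lie algebra of class three on $x_1,\dots,x_8$. Its layers have dimensions $8$, $28$ and $168$. Let $J\subset\ff_3$ be spanned by the brackets of $\ff_1$ with $[x_1,x_2]$ and $[x_3,x_4]$, so that $\dim J\leq16$. For $w=(w_1,w_2)\in(\ff_3/J)^2$, consider the ideal
\[
I_w=J+\bR\big([x_1,x_2]-w_1\big)+\bR\big([x_3,x_4]-w_2\big).
\]
All the algebras $\ff/I_w$ have the Carnot algebra $\ff/I_0$, which satisfies (H) by Lemma~\ref{Lmm:Free}. The ideals $I_w$ are distinct and form a family of dimension at least $304$.

Two of these algebras are isomorphic only if the ideals are in the same orbit of $\operatorname{Aut}(\ff)$. Automorphisms that move the generators by elements of $\ff_3$ fix $[\ff,\ff]$ pointwise. So the orbits have dimension at most $8\cdot(8+28)=288$, and each isomorphism class is a nowhere dense semialgebraic set of parameters. The rational parameters therefore give infinitely many non-isomorphic Lie groups. Each of them contains a lattice, by Malcev's criterion. Theorems~\ref{Th:Known} and~\ref{Th:Main} now give the result.
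\end{proof}

\section{Conclusion and open problems}\label{Sec:Conclusion}

\subsection{The hypotheses}

We have not answered Question~\ref{Q:DLT} in general. Two restrictions remain.

The first is Hypothesis (H). Condition (H1) is used only to prove Proposition~\ref{Prop:Ab}, so any other source of such a power saving would give rigidity under (H2) alone. The difficulty lies in \eqref{eq:cell}: when $P$ is not detached, the area in the direction of $P$ is coupled to the other components of the area bivector.

The second is coboundedness, which provides the lower bound (F2). Without it, the image of a plane still contains a piece of a plane wherever the measure $\mu$ is large. We do not know how to control the rest of the image in that case.

\begin{Q}
Does Theorem~\ref{Th:Main} hold for all $L^p$ couplings? Does it hold when the Carnot algebra has no commuting pair of independent generators?
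\end{Q}

\subsection{The exponent}

The constant $C_s$ can be computed from the proof, but it is very large. The factor $Q$ enters only in Proposition~\ref{Prop:Map}, where moments are converted into pointwise bounds.

\begin{Q}
Under \textup{(H)}, can the exponent be chosen to depend on the class alone? What is the exact threshold for the groups of Corollary~\ref{Cor:Family}?
\end{Q}

\section*{Notations Index}
\begin{description}
\item[$\fc$, $V$, $\cR$] The Carnot algebra, its first layer and its quadratic relations.
\item[$\fg^j$, $\fh^j$] Terms of the lower central series.
\item[$|g|$, $\jb g$] The length of $g$, and $1+|g|$.
\item[$(g)_i$, $\ab g$] The component of $\log g$ in $\fc_i$, and $(g)_1$.
\item[$\omega$, $v$] The form $f^{-1}df$ and the map $\ab\circ f$.
\item[$\lesssim$] Inequality up to a constant factor.
\item[$\prec$] Inequality up to a factor $Cr^{K\epsilon}$, see Section~\ref{Sec:Planes}.
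\item[$P$, $V'$, $S_r$] A detached plane, its complement, and the square $[-r,r]^2$ in $P$.
\item[$w_q$, $\Delta_g$] The increments of $v$ in the directions of $P$ and $V'$.
\item[$D(q,r)$] The size of second differences, see Proposition~\ref{Prop:Layer}.
\end{description}

\end{document}
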